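# Near-optimal range closest-pair search for simplices, halfspaces and balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** A range closest-pair (RCP) data structure stores a set $S$ of $n$ points in $\mathbb{R}^d$ and returns the closest pair of $S\cap Q$ for a query range $Q$. With near-linear space, the known query times for simplices, halfspaces and balls have the form $n^{1-\Theta(1/d^2)}$. We reduce them to $\tilde O(n^{1-1/(d+1)})$ for simplices and balls and to $\tilde O(n^{1-1/d})$ for halfspaces. For triangles and disks in the plane we obtain $\tilde O(\sqrt n)$. Unless hyperplane emptiness queries can be answered polynomially faster than is known, the exponent for triangles is optimal, and the exponents in $\mathbb{R}^d$ are optimal up to an additive $O(1/d^2)$.

## 1 Introduction

RCP search asks for the closest pair among the input points that lie in a query range. It differs from ordinary range searching in that the answers for two halves of the input say nothing about a pair with one point in each half. With near-linear space, the points in a simplex in $\mathbb{R}^d$ can be counted in $\tilde O(n^{1-1/d})$ time, where $\tilde O$ suppresses polylogarithmic factors. This paper asks how much more it costs to find their closest pair.

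**Related work.** In the plane, near-linear space and polylogarithmic query time are known for rectangles and halfplanes [13], and for translates of a fixed polygon or smooth convex body [14]. Disk queries were posed as an open problem in [13]. Bae and Smid [3] treated fat rectangles, and Biniaz et al. [4] gave a linear-space structure for vertical slabs in $\mathbb{R}^d$.

The closest earlier work is by Chan, Rahul and Xue [6]. They gave matching upper and conditional lower bounds for boxes in dimension $d\ge3$, and the first sublinear query times for simplices, halfspaces and balls. To our knowledge, the latter bounds have not been improved.

**Our contributions.** Table 1 lists our results. The lower bounds are conditional on the hardness of hyperplane emptiness queries (Section 3.2).

| Query type | Time in [6] | New time | Theorem | Conditional lower bound |
|---|---|---|---|---|
| Triangle | $n^{7/8}$ | $n^{1/2}$ | 14 | $n^{1/2}$ |
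| Simplex, $d\ge3$ | $n^{1-1/(2d^2)}$ | $n^{1-1/(d+1)}$ | 9 | $n^{1-1/d}$ |
| Halfspace, $d\ge4$ | $n^{1-1/(d\lfloor d/2\rfloor)}$ | $n^{1-1/d}$ | 15 | $n^{1-1/(d-2)}$ |
| Disk | $n^{2/3}$ | $n^{1/2}$ | 14 | – |
| Ball, $d\ge3$ | $n^{1-1/((d+1)\lceil d/2\rceil)}$ | $n^{1-1/(d+1)}$ | 17 | $n^{1-1/(d-2)}$ |

*Table 1: Query times with $\tilde O(n)$ space, omitting lower-order factors.*

The results have three limitations.

- We reach the natural target of $\tilde O(n^{1-1/d})$ for simplices only when $d=2$.
- For halfspaces in $\mathbb{R}^3$ we only match the $\tilde O(n^{2/3})$ bound of [6].
- Our preprocessing takes polynomial time, whereas that of [6] is subquadratic. Proposition 10 gives a smaller improvement for simplices with no loss in preprocessing time.

**Overview of our techniques.** A query collects a small *pool* of points of $S\cap Q$ that contains the closest pair, and runs a standard closest-pair algorithm on it. As in [6], once one point of the pair is known, a packing argument finds the other in a small cube. We combine this with three further ideas.

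First, if the closest pair has $m$ input points nearby, then $Q$ contains only $O(n/m)$ points with equally crowded neighborhoods. So the local search is expensive only when $Q$ is sparse. Weighting points by distances to their neighbors was used for RCP search in [3].

Second, a short list of sample ranges can rule out most points of any query. We call this a *sieve*. The greedy choice of the list adapts an idea of Larsen and Williams [9] for online matrix-vector multiplication.

Third, the sparse polytopes that contain a fixed point behave like ranges in dimension $d-1$. The resulting saving pays for the local searches.

In the plane a single sieve suffices. Apart from $O(n\log n)$ pairs that we can store, every answer either has a point that survives the sieve or lies near one of $O(\sqrt n)$ easily computed locations.

## 2 Preliminaries

We work on the real RAM, with $d\ge2$ constant and $n$ sufficiently large. A *polytope* is an intersection of $c$ closed halfspaces, for a constant $c$. A *region* is a Boolean combination of $O(1)$ halfspaces. Pairs of points are ordered by length, with ties broken in a fixed way, so closest pairs are unique. Degeneracies inside range-searching structures are removed by symbolic perturbation, moving query boundaries outward so that $S\cap Q$ is unchanged.

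Halfspaces fall into $O(1)$ types of the form "$\pm x_j$ is at most an affine function of the other coordinates". We build each dual structure once per type. The halfspaces of one type form a dual copy of $\mathbb{R}^d$. In it, those containing a point $x$ form a halfspace bounded by the *dual hyperplane* of $x$. For a simplex $\xi$ in the dual space, the points that lie in all halfspaces of $\xi$ form a region, and so do those that lie in at least one.

### 2.1 Range searching

**Lemma 1** (known results).

(a) *Partitions* [10]. For $2\le s<n$, $S$ can be split into classes of between $s$ and $2s$ points, each enclosed in a simplex, so that any hyperplane crosses $O((n/s)^{1-1/d})$ of the simplices. For $s=n^{\Omega(1)}$ this takes $O(n\log n)$ time.

(b) *Hierarchical cuttings* [7]. There is a constant $\beta>1$ such that, for at most $u$ hyperplanes and $1\le r\le u$, there are successively refining subdivisions $\Xi_0=\{\mathbb{R}^d\},\Xi_1,\dots,\Xi_h$ into simplices, where $h=\lceil\log_\beta r\rceil$. Each cell has $O(1)$ children, and $\Xi_i$ has $O(\beta^{id})$ cells, each crossed by at most $u/\beta^i$ hyperplanes. The cells and their lists of crossing hyperplanes can be computed in $\tilde O(ur^{d-1})$ time.

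(c) *Shallow cuttings* [11]. For $u$ points and $k\ge1$, there are $O((1+u/k)^{\lfloor d/2\rfloor})$ dual simplices that cover all halfspaces containing at most $k$ of the points. For each simplex, only $O(k)$ of the points lie in at least one of its halfspaces. We call this set of points its *container*.

(d) *Simplex searching* [10], combined with a range tree. Given a linear order on $S$, the points in an interval of the order and in a region can be counted in $\tilde O(n^{1-1/d})$ time, and reported in that time plus the output size.

(e) *Box-simplex reporting* [6, Lemma 4]. The points in a box $B$ and a polytope can be reported in $\tilde O(1+|S\cap B|^{1-1/d})$ time plus the output size.

The structures in (d) and (e) take $\tilde O(n)$ space and preprocessing time.

The next two lemmas are forms of standard multi-level constructions (see [12]). In the first, an *object* is a $c$-tuple $(p_1,\dots,p_c)$ of points. A query $(H_1,\dots,H_c)$ of halfspaces *selects* it if $p_j\in H_j$ for all $j$. Points and polytope queries are the case $p_1=\dots=p_c$.

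**Lemma 2** (decomposition). For a set $U$ of at most $u$ objects and $\Delta\ge1$, there is a structure of size $\tilde O((1+u/\Delta)^d)$ that names *canonical* and *leftover* subsets of $U$, without listing their elements, such that:

1. every leftover set has at most $\Delta$ objects;
2. the canonical sets $C$ satisfy $\sum_C(1+|C|/\Delta)^d=\tilde O((1+u/\Delta)^d)$;
3. a query returns, in $\tilde O(1)$ time, $\tilde O(1)$ sets that cover all selected objects, and the canonical sets among them contain only selected objects.

If the objects are points, each set is the intersection of $U$ with a stored region. For $\Delta=1$, the structure and explicit lists of all its sets can be built in $\tilde O(u^d)$ time. The lemma also holds for $d=1$.

*Proof.* If $c=0$, then $U$ is canonical. Otherwise, if $u\le\Delta$, then $U$ is leftover. In the remaining case, apply Lemma 1(b) with $r=u/\Delta$ to the dual hyperplanes of the first entries. The objects whose hyperplanes cross a cell of $\Xi_h$ form a leftover set. For $\xi\in\Xi_i$ with $i\ge1$, take the objects whose hyperplane crosses the parent of $\xi$ and whose first entry lies in every halfspace of $\xi$. Recurse on their remaining entries, with size bound $u/\beta^{i-1}$.

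A query follows the cells that contain $H_1$, recurses at each, and returns the leftover set of the last one. This gives (1) and (3). By induction on $c$, each $\Xi_i$ contributes $O(\beta^{id})\cdot\tilde O((u/(\beta^{i-1}\Delta))^d)=\tilde O((u/\Delta)^d)$ to the size and to the sum in (2). The same recurrence bounds the construction time for $\Delta=1$. $\square$

**Lemma 3** (batched search). Given $x$ points and a list of $y$ polytopes, we can find the first polytope containing each point in total time $\tilde O(x+y+(xy)^{d/(d+1)})$. For $x$ simplices in place of the points, $\tilde O(x+y^d)$ time suffices.

*Proof.* Build Lemma 2 on the points with $\Delta=1$. Query it with each polytope, test the leftover sets directly, and label each canonical set with the first polytope that returns it. Scanning the lists then solves the problem in $\tilde O(x^d+y)$ time.

Dually, a simplex lies in a polytope exactly when each of its vertices lies in each of the $c$ halfspaces. Group the polytopes by the types of their halfspaces, regard them as tuples of $c(d+1)$ dual points, and store the first polytope of each canonical set. This gives the bound $\tilde O(x+y^d)$.

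For points, it remains to treat the case $y<x^d$ and $x<y^d$. Put $r=(x^d/y)^{1/(d^2-1)}$, so that $1\le r\le y$ and $(x/r^d)^d=y/r$. Apply Lemma 1(b) to the bounding hyperplanes. Passing down the hierarchy, find the first polytope that contains each cell. Split the points into $O(r^d)$ groups of $O(x/r^d)$ points, each group within one cell. Compare each group with the $O(y/r)$ polytopes that have a hyperplane crossing its cell, using the first method. The total time is $\tilde O(x+yr^{d-1})=\tilde O(x+(xy)^{d/(d+1)})$. $\square$

### 2.2 Levels and probes

Cubes are closed and axis-parallel, and the radius of a cube is half its side. Let $c_0$ bound the number of points at mutual distance at least $1$ in a cube of radius $4$.

Let $r_m(x)$ be the smallest radius of a cube centered at $x$ that contains at least $m$ points of $S$. This function is 1-Lipschitz. The *$m$-order* sorts $S$ by $r_m$. For a range $Q$, let $P_m(Q)$ be the longest prefix of the $m$-order with at most $c_0n/m$ points in $Q$. For a polytope $Q$, binary search with Lemma 1(d) finds it in $\tilde O(n^{1-1/d})$ time.

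A *probe* at $z$ considers the cubes centered at $z$ that contain at most $c_0$ points of $S\cap Q$, and returns all points of $S\cap Q$ in those cubes. An *$m$-probe* does the same, but only with radii less than $r_{2m}(z)$.

The contents of the cube change only at the radii $|z_j-y_j|$ with $y\in S$. These form $2d$ sorted lists, so a probe needs $O(\log n)$ box queries, each stopped after $c_0+1$ points. The cubes of an $m$-probe contain fewer than $2m$ points of $S$. By Lemma 1(e), an $m$-probe at $z\in S$ therefore takes $\tilde O(m^{1-1/d})$ time.

Fix a power of two $\theta\le n$, and call $1,2,4,\dots,\theta$ the *levels*. We store $r_m$ and the structure of Lemma 1(d) for each level.

**Lemma 4.** The closest pair $\{a,b\}$ of $S\cap Q$ has a level $m$ such that $a,b\in P_m(Q)$ and, if $m<\theta$, an $m$-probe at either of $a,b$ returns both.

*Proof.* Let $\delta=\|a-b\|$. Let $m$ be the largest level with $\min(r_m(a),r_m(b))\le\delta$, which exists because $r_1(a)=0$. The prefix $P=\{x\in S:r_m(x)\le2\delta\}$ contains $a$ and $b$.

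Place a cube of radius $2\delta$ at each point of $P\cap Q$. Each cube contains at least $m$ points of $S$. The centers are at mutual distance at least $\delta$, so each point lies in at most $c_0$ cubes. Hence $|P\cap Q|\le c_0n/m$, and $P\subseteq P_m(Q)$.

If $m<\theta$, then $r_{2m}(a),r_{2m}(b)>\delta$. The cube of radius $\delta$ at either point contains both, and it has at most $c_0$ points of $S\cap Q$. $\square$

### 2.3 Sieves

**Lemma 5** (sieve). Suppose each range $Q$ of a family determines a nonempty subset $X_Q$ of a set of $v$ items. Let $f$ be an injective real function on the items, let $w_Q$ minimize $f$ on $X_Q$, and let $\Delta\ge1$. There is a list $Q_1,\dots,Q_s$ with $s\le v/\Delta$ that has the following property. Define $g(x)=\min\{i:x\in X_{Q_i}\}$, where $\min\emptyset=\infty$. For every $Q$, either $w_Q$ is one of the *witnesses* $w_{Q_i}$, or at most $\Delta$ items $x\in X_Q$ satisfy $g(x)\ge g(w_Q)$.

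*Proof.* Process the distinct sets $X_Q$ by nonincreasing $f(w_Q)$. Append $Q$ to the list if $X_Q$ has more than $\Delta$ items not covered by the list so far. Then $s\le v/\Delta$.

If $Q$ is appended, then $w_Q$ is a witness. Otherwise, let $j$ be the length of the list when $Q$ is processed. If $w_Q\in X_{Q_i}$ for some $i\le j$, then $f(w_{Q_i})\le f(w_Q)\le f(w_{Q_i})$, so again $w_Q$ is a witness. If not, then $g(w_Q)>j$, and at most $\Delta$ items of $X_Q$ have $g>j$. $\square$

**Lemma 6.** Let $V\subseteq S$, let $f$ be injective on $V$, let $\mathcal Q$ be a family of polytopes, and let $\Delta\ge1$. There is a structure of size $\tilde O(1+|V|/\Delta)$ for the following task. Given $Q\in\mathcal Q$ and a set $A\subseteq V\cap Q$ that contains the minimizer $w$ of $f$ on $V\cap Q$, it returns $O(\Delta+|V|/\Delta)$ points of $S$ that include $w$. The time is $\tilde O(|A|+|V|/\Delta+|V|^{d/(d+1)})$.

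*Proof.* For $0\le j\le\log_2 n$, store the list and witnesses of Lemma 5 for $X_Q=V\cap Q$ and threshold $2^j\Delta$. Neither $V$ nor $f$ is stored.

Go through these $j$ in decreasing order. If $|A|>2^j\Delta$, compute $g$ on $A$ for the $j$th list by Lemma 3, and keep the $\lfloor2^j\Delta\rfloor$ points with the largest values. Finally return $A$ and all witnesses. By Lemma 5, $w$ is a witness or is never discarded.

Step $j$ involves $x\le2^{j+1}\Delta$ points and $y\le|V|/(2^j\Delta)$ polytopes. Thus $xy\le2|V|$, and the time bound follows. $\square$

## 3 Simplex RCP queries

### 3.1 Data structure

We allow any polytope as a query. Choose $\theta=\Theta(n^{1/(d+1)})$ and put $T=n/\theta=\Theta(\theta^d)$. We store one partition from Lemma 1(a) with $s=\theta$. It lets us produce the set $A$ needed by Lemma 6.

**Lemma 7** (filter). Let $\mathcal Q$ be a family of polytopes, let $V=\bigcup_{Q\in\mathcal Q}(S\cap Q)$, let $f$ be injective on $S$, and let $1\le\tau\le\theta$. Using $\tilde O(1+\tau|V|/T)$ additional space, we can find for any $Q\in\mathcal Q$, in $\tilde O(T)$ time, $O(T/\tau+\theta\tau)$ points that include the minimizer of $f$ on $S\cap Q$.

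*Proof.* Apply Lemma 5 with the classes of the partition as items and threshold $T/\theta$. Here $X_Q$ consists of the classes whose simplices lie in $Q$, and the value of a class is its minimum of $f$. At most $|V|/\theta$ classes occur, so the list has at most $|V|/T\le\theta$ members.

Given $Q$, scan all $O(T)$ classes, and compute $g$ on $X_Q$ in $\tilde O(T+\theta^d)$ time by Lemma 3. Keep the $\lfloor T/\theta\rfloor$ classes of $X_Q$ with the largest values, the witness classes, and the $O(\theta^{d-1})$ classes whose simplices are crossed by a bounding hyperplane of $Q$. Let $A$ consist of their points in $Q$. Then $|A|=O(T)$ and $A$ contains the minimizer. Now apply Lemma 6 with $\Delta=T/\tau$. $\square$

The next lemma saves one dimension when a point of the query is known.

**Lemma 8** (anchors). Let $B$ be a set of $u$ points, let $p$ be a point, and let $k\ge1$. There are $\tilde O((1+u/k)^{d-1})$ *containers*, each of size $O(k)$ and each the intersection of $B$ with a region, with the following property. If a polytope $Q$ contains $p$ and $|B\cap Q|\le k$, then $\tilde O(1)$ containers cover $B\cap Q$.

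*Proof.* Make $B\cap\{p\}$ a container. Split the other points $x$ into $2d$ parts according to the facet through which the ray $px$ leaves a cube centered at $p$. Project each part from $p$ onto its facet, and apply Lemma 2 in dimension $d-1$ with $\Delta=k$. Make every leftover set a container. For every canonical set $C$, add the containers of Lemma 1(c), applied to the original points of $C$. Since $\lfloor d/2\rfloor\le d-1$, Lemma 2 bounds the total number as claimed.

Given $Q$, enlarge it slightly and clip it to a large box. This makes it bounded, with $p$ in its interior, and leaves $B\cap Q$ unchanged. Then $Q$ is the union of $O(1)$ pyramids $K_F\cap H_F$. Here $K_F$ is the cone from $p$ over a facet $F$, and $H_F$ is the halfspace of $F$.

In each part, $K_F$ projects to an intersection of $O(1)$ halfspaces. Its points are therefore covered by $\tilde O(1)$ leftover sets and canonical sets $C\subseteq K_F$. For each such $C$, the set $C\cap H_F\subseteq B\cap Q$ has at most $k$ points, so it lies in one container. $\square$

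Fix a level $m<\theta$, and put
$$k=c_0n/m,\qquad \mu=m^{1/d},\qquad \tau=m/\mu .$$
An $m$-probe costs $\tilde O(\tau)$. Build a balanced binary tree on the $m$-order, and call its node sets *blocks*. We carry out the following construction for each block $B$ of size $u>T$.

Call a polytope $Q$ *light* if $|B\cap Q|\le k$. For $C\subseteq B$, let $\mathcal Q_C$ be the family of light polytopes containing $C$, and let
$$V(C)=\bigcup_{Q\in\mathcal Q_C}(S\cap Q).$$
Put $G=\theta^du/(nm)$. The *anchor structure* of a point $p$ consists of the containers of Lemma 8, each equipped with the structure of Lemma 2 for $\Delta=T$. Since $u,k>T$, its size is
$$\tilde O\Big((1+u/k)^{d-1}\big(\min(u,k)/T\big)^d\Big)=\tilde O\big((u/T)^{d-1}\,k/T\big)=\tilde O(G).$$

We define families $\mathcal F_0,\dots,\mathcal F_{d-1}$ of canonical sets with
$$|\mathcal F_j|=\tilde O(\mu^{d-j}G).\tag{1}$$
The family $\mathcal F_0$ comes from Lemma 2 applied to $B$ with $\Delta=T$. It satisfies (1) because $(u/T)^d\le mG$.

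Call $C\in\mathcal F_j$ *final* if $|V(C)|\le n/\mu^{d-1-j}$. Every set of $\mathcal F_{d-1}$ is final. For $j<d-1$, greedy selection gives $O(\mu^{d-1-j}\log n)$ points of $S$ that hit $V(C)$ for every nonfinal $C\in\mathcal F_j$. Build the anchor structures of these points, and let $\mathcal F_{j+1}$ consist of their canonical sets. This preserves (1).

For each nonfinal $C\in\mathcal F_j$, some chosen point $p$ lies in $V(C)$. Hence some light polytope contains $C\cup\{p\}$, and $\tilde O(1)$ containers of $p$ cover $C$. Store pointers from $C$ to these containers.

For each final $C$, store the filter of Lemma 7 for $\mathcal Q_C$, $\tau$ and the following function $f_C$. It ranks the points $x\in S$ by the shortest pair $\{x,y\}$ with $y\in C\setminus\{x\}$. Ties are broken arbitrarily, and points with no such pair come last.

**Query procedure.** Given $Q$, put $P_\theta(Q)\cap Q$ in the pool. For every level $m<\theta$, split $P_m(Q)$ into $O(\log n)$ blocks. Note that $Q$ is light for each of them. For a block $B$ with $|B|\le T$, put $B\cap Q$ in the pool. For a larger block, query the structure of $\mathcal F_0$ with $Q$, and process each returned set as follows.

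- For a leftover set, put its points in $Q$ in the pool, using Lemma 1(d).
- For a nonfinal canonical set, query the structures of its containers with $Q$, and process the returned sets recursively.
- For a final canonical set, run its filter, make an $m$-probe at each returned point, and put the results in the pool.

Return the closest pair of the pool, if there is one.

To see that this is correct, let $\{a,b\}$ be the closest pair of $S\cap Q$, and let $m$ be its level. If $m=\theta$, both points are in the pool by Lemma 4. Suppose $m<\theta$. Every canonical set reached is contained in $Q$, so each filter is called with a member of its family. It also follows that every nonfinal set reached is covered by the sets returned from its containers. Thus the small blocks, leftover sets and final sets reached cover $P_m(Q)\cap Q$, which contains $a$ and $b$.

If neither point lies in a final set reached, both are in the pool. Otherwise, say $b\in C$ for such a set $C$. Since $C\subseteq Q$, the minimizer of $f_C$ on $S\cap Q$ is $a$ or $b$. The filter returns it, and the $m$-probe there returns both points.

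**Analysis.** For one block, the decomposition structures and pointers take $\tilde O(mG)=\tilde O(u)$ space. By (1) and the definition of final sets,
$$\sum_{C\text{ final}}|V(C)|=\tilde O(\mu nG).$$
The filters therefore take space
$$\tilde O(mG+\tau\mu nG/T)=\tilde O(\theta mG)=\tilde O(\theta^{d+1}u/n)=\tilde O(u).$$
Summing over all blocks and levels gives $\tilde O(n)$.

The query recursion has depth at most $d$ and branching $\tilde O(1)$, so it reaches $\tilde O(1)$ sets. A leftover set is the intersection of a block with a region, and costs $\tilde O(n^{1-1/d}+T)$. The same bound covers a small block and $P_\theta(Q)\cap Q$. A final set costs $\tilde O(T+\theta\tau^2)$, including its probes. Since $\theta\tau^2\le\theta^{3-2/d}\le\theta^d$, the query time is $\tilde O(T)$.

There are polynomially many combinatorially different polytopes with respect to $S$ and the vertices of the partition. By enumerating them, we can compute all sets $V(C)$ and all sieves in polynomial time.

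**Theorem 9.** For $n$ points in $\mathbb{R}^d$, simplex RCP queries can be answered in $\tilde O(n^{1-1/(d+1)})$ time with $\tilde O(n)$ space and polynomial preprocessing time. The same holds for intersections of any constant number of halfspaces.

If fast preprocessing is required, Lemma 4 alone improves the simplex structure of [6].

**Proposition 10.** Simplex RCP queries can be answered in $\tilde O(n^{1-1/(4d-1)})$ time with $\tilde O(n)$ space and $\tilde O(n^{1+(2d-1)/(4d-1)})$ preprocessing time.

*Proof.* Take $\theta=\Theta(n^{1/(4d-1)})$ and a partition into $r=\Theta(\theta^{2d-1})$ classes. As in [6], tabulate the closest pair of every union of two classes, in $\tilde O(nr)$ time.

A query pools $P_\theta(Q)\cap Q$ and the tabulated pairs for the classes whose simplices lie in $Q$. For every level $m<\theta$, it also makes $m$-probes at the $O(n/r^{1/d})$ points of the crossed classes. By Lemma 4 the pool contains the answer. The time is $\tilde O(n/\theta+r^2+n\theta^{1-1/d}/r^{1/d})=\tilde O(n/\theta)$. $\square$

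### 3.2 Conditional hardness

In the *hyperplane emptiness problem* we store $n$ points of $\mathbb{Z}^e$. A query is a nonconstant affine function $h$ with integer coefficients, and asks whether $h$ vanishes at a stored point. A bound $M$ on the absolute values of all coordinates and coefficients is given in advance.

Our hypothesis is that $\tilde O(n)$ space forces query time $n^{1-1/e-o(1)}$. Lower bounds of this order are known in restricted settings for hyperplane emptiness [8] and for simplex reporting [2].

Give each stored point a twin at distance $1/(4M)$ along the first axis. For a query $h$, choose a simplex inside the slab $|h|\le1/2$ that contains the part of the slab $|h|\le1/4$ within the bounding box of the points. An apex on $h=1/2$ and a sufficiently large base on $h=-1/2$ will do. If $h(p)=0$, the simplex contains $p$ and its twin. If $h(p)\ne0$, it contains neither.

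**Theorem 11.** Hyperplane emptiness in dimension $d$ reduces to simplex RCP search on $2n$ points in $\mathbb{R}^d$.

## 4 Triangle and disk RCP queries

Now let $d=2$ and $T=\lceil\sqrt n\rceil$. The ranges are either all polytopes or all disks. The *curves* of a range are its bounding lines, or its circle. We use three known facts.

- There is a partition tree of constant degree and depth $O(\log n)$, with $O(1)$ points per leaf, in which any line crosses $O(\sqrt n)$ cells. The cells are triangles, and the children of a node have disjoint interiors and lie in their parent [5].
- Any $N$ points have canonical subsets of total size $\tilde O(N)$ such that the points in a triangle form a union of canonical subsets $C_i$ with $\sum_i\sqrt{|C_i|}=\tilde O(\sqrt N)$. These subsets can be found in $\tilde O(\sqrt N)$ time [5, 12].
- The points in a disk that satisfy $O(1)$ further interval constraints can be reported in $\tilde O(1)$ time plus the output size, with $\tilde O(n)$ space. This follows from lifting, range trees and halfspace reporting in $\mathbb{R}^3$ (see [6, Lemmas 3 and 4]).

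Take one range for each possible set $S\cap Q$ with at least two points. Process these ranges by nonincreasing length of their closest pair. *Select* a range if it contains more than $T$ points that lie in no previously selected range. This gives $R_1,\dots,R_s$ with $s\le\sqrt n$. Let $g(x)=\min\{i:x\in R_i\}$.

The *event points* of a range $Q$ are the isolated intersection points of a curve of $Q$ with a curve of a selected range. If $Q$ is a disk, its center is also an event point. There are $O(\sqrt n)$ event points.

A pair $\{a,b\}$ of length $\delta$ is *stable* if

1. each of $a,b$ lies in a selected range whose closest pair has length at least $\delta$, and
2. $\{a,b\}$ is the closest pair of some range that has no event point within distance $3\delta$ of $a$ or $b$.

We store the selected ranges, the values of $g$ and all stable pairs.

**Query procedure.** Put the shortest stable pair contained in $Q$ in the pool. Probe at every event point of $Q$, and at the $T$ points of $S\cap Q$ with the largest values of $g$ (at all of them, if there are fewer). Add the results to the pool, and return its closest pair.

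Let $\{a,b\}$ be the true answer, of length $\delta$. If it is stable, it is in the pool. A probe at $z$ returns every point of $S\cap Q$ within distance $4\delta$ of $z$. So if condition 2 fails, a probe at an event point finds both points.

Suppose condition 1 fails for $a$. Then the range representing $S\cap Q$ was not selected. If $j$ ranges had been selected when it was processed, then $g(a)>j$, and at most $T$ points of $S\cap Q$ have $g>j$. Hence we probe at $a$ and find both points.

**Analysis.** We first bound the space.

**Lemma 12.** There are $O(n\log n)$ stable pairs.

*Proof.* Consider a stable pair of length $\delta\in[\lambda,2\lambda)$, where $\lambda$ is an integer power of two. The open disks of radius $\delta/2$ around its points are disjoint. Call its points $a$ and $b$, so that the disk around $a$ has at least as many points of $S$ as the disk around $b$. Then the number of points of $S$ around $b$ at least doubles between radii $\lambda/2$ and $4\lambda$. For fixed $b$ this happens for $O(\log n)$ values of $\lambda$. (A similar charging underlies semi-separated pair decompositions [1].)

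For fixed $b$ and $\lambda$, the partners $a$ can be split into $O(1)$ sets of diameter at most $\lambda/10$. It suffices to show that such a set $A$ has constant size.

Fix $a_0\in A$, and let $W$ be the closed disk of radius $2\lambda$ around it. Then $W$ contains $A$ and $b$. For $a\in A$, let $Q_a$ be a range given by condition 2 for $\{a,b\}$.

Consider a halfplane or disk $H$ that contains some but not all points of $A$. Its *far side* is whichever of $W\cap H$ and $W\setminus H$ does not contain $b$. Call the far side *red* if $H$ is a defining halfplane or disk of a selected range whose closest pair has length at least $\lambda$. Call it *blue* if $H$ is a defining halfplane or disk of some $Q_a$.

All disks arising here have radius greater than $3\lambda$. For blue ones this follows from condition 2, because the center is an event point. Red ones contain more than $T$ points at mutual distance at least $\lambda$. We need two observations.

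*A red side and a blue side are nested or disjoint.* Otherwise, since both miss $b$, all four membership patterns occur in $W$. Each of the two curves meets $W$ in a single arc, and equal or disjoint arcs give at most three patterns. So the curves are distinct and meet in $W$. This gives an event point of some $Q_a$ within distance $2.1\lambda$ of $a$, contrary to condition 2.

*Every red or blue side meets $Z$, a fixed set of three equally spaced points at distance $\lambda$ from $a_0$.* The curve passes within $\lambda/10$ of $a_0$, and for every unit vector $v$ some $z\in Z$ has $(z-a_0)\cdot v\ge\lambda/2$. This proves the claim for halfplanes and for the outside of a disk. For the inside of a disk of radius $\rho>3\lambda$, let $v$ point to its center. The squared distance from $z$ to the center is then at most $(\rho-0.4\lambda)^2+\lambda^2<\rho^2$.

Label each $a\in A$ by the collection $\{F\cap Z: F\text{ is a red side containing }a\}$. There are at most $2^8$ labels. We show that distinct $a,a'\in A$ have different labels.

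By condition 1, $a$ lies in a selected range whose closest pair has length at least $\lambda$. This range excludes $a'$. Hence some red side $F$ contains exactly one of the two points. After renaming, $a\in F$ and $a'\notin F$. The range $Q_a$ contains $a$ and $b$ and excludes $a'$. Hence some blue side $E$ contains $a'$ but not $a$. The sides $E$ and $F$ are not nested, so they are disjoint.

If the labels were equal, some red side $F'$ containing $a'$ would satisfy $F'\cap Z=F\cap Z$. The sides $F'$ and $E$ share $a'$, so they are nested. By the second observation they share a point of $Z$. That point lies in $F\cap E$, a contradiction. $\square$

We turn to the query time. The $T$ points with the largest values of $g$ are found in $\tilde O(\sqrt n)$ time by binary search in the order of $g$, using reporting queries stopped after $T+1$ points.

The shortest stable pair in a polytope is found in $\tilde O(\sqrt n)$ time with two levels of canonical subsets, one for each point of the pair. For a disk, a pair lies in it exactly when the point farther from the center does. Which point is farther depends on the side of the pair's bisector that contains the center. This is a halfplane condition on the dual of the bisector. So the pairs split into $\tilde O(\sqrt n)$ canonical subsets within which the farther point is known. In each subset, binary search by length with disk queries takes $\tilde O(1)$ time.

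A probe in a disk takes $\tilde O(1)$ time. For polytopes, we bound the cost of all probes together.

**Lemma 13.** With $\tilde O(n)$ space, any $O(\sqrt n)$ probes for the same polytope $Q$ take $\tilde O(\sqrt n)$ time in total.

*Proof.* Build one partition tree on $S$ as above, and a two-dimensional range tree. Each secondary node $v$ of the range tree has a point set $S_v$ and a rectangle $B_v$. Nodes with the same primary and secondary depths have rectangles with disjoint interiors. At $v$, store the partition tree pruned to the nodes that have a point of $S_v$. This takes $\tilde O(n)$ space in total.

The probes make $\tilde O(\sqrt n)$ box queries, which involve $N=\tilde O(\sqrt n)$ nodes $v$. For each such $v$, we compute once either all of $S_v\cap Q$ or $c_0+1$ of its points, and remember the result. To do so, we traverse its pruned tree. At a cell $\sigma$ we recurse only if a bounding line of $Q$ crosses $\sigma\cap B_v$, testing points directly at a leaf. Otherwise $\sigma\cap B_v$ lies inside or outside $Q$, and its points are reported or skipped.

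It remains to count the pairs $(\sigma,v)$ at which we recurse. Fix a bounding line, a depth in the partition tree, and two depths in the range tree. The cells meet the line in $O(\sqrt n)$ intervals with disjoint interiors. The rectangles meet it in at most $N$ intervals with disjoint interiors. Two such families have $O(\sqrt n+N)$ overlapping pairs. Summing over the $O(\log^3n)$ choices proves the lemma. $\square$

Finally, condition 2 is a Boolean combination of polynomially many constant-degree inequalities in the $O(1)$ parameters of a range. So stability can be decided in polynomial time.

**Theorem 14.** For $n$ points in the plane, RCP queries with triangles, with convex polygons of constant size, or with disks can be answered in $\tilde O(\sqrt n)$ time with $\tilde O(n)$ space and polynomial preprocessing time.

## 5 Halfspace RCP queries

### 5.1 Data structure

Let $d\ge3$, $\theta=\Theta(n^{1/d})$ and $T=n/\theta$. Fix a level $m<\theta$ and put $k=\lceil c_0n/m\rceil$. Consider the $O(m)$ prefixes of the $m$-order whose lengths are multiples of $k$ or equal to $n$. For each prefix, build the shallow cutting of Lemma 1(c) with parameter $2k$.

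For each resulting container $U$, apply Lemma 1(b) to its $O(k)$ dual hyperplanes. This gives $O((\theta/m)^d)$ cells, each crossed by at most $T$ of the hyperplanes. For a cell $\xi$, let $K_\xi$ be the set of points of $U$ that lie in every halfspace of $\xi$. Let $L_\xi$ be the set of points of $U$ whose dual hyperplanes cross $\xi$.

As in [6], we store the closest pair of $K_\xi$. We also store the structure of Lemma 6 for $V=L_\xi$, the halfspaces of $\xi$, and $\Delta=T/m$. Its function $f$ ranks each $x\in L_\xi$ by the shortest pair $\{x,y\}$ with $y\in K_\xi$. The sets $U$, $K_\xi$ and $L_\xi$ are intersections of a prefix with a region, and are not listed.

**Query procedure.** Given a halfspace $H$, put $P_\theta(H)\cap H$ in the pool. Then do the following for each level $m<\theta$.

1. Take the shortest stored prefix that contains $P_m(H)$. It has at most $2k$ points in $H$.
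2. Scan its shallow cutting for a simplex containing $H$. Let $U$ be the container of that simplex, and locate the cell $\xi$ containing $H$ in the cutting for $U$.
3. Put the closest pair of $K_\xi$ and the set $A=L_\xi\cap H$ in the pool.
4. Apply Lemma 6 to $A$, make an $m$-probe at each returned point, and put the results in the pool.

Return the closest pair of the pool.

Let $\{a,b\}$ be the true answer and $m$ its level. The case $m=\theta$ follows from Lemma 4. Otherwise $a,b\in U\cap H=K_\xi\cup A$. If both points lie in $K_\xi$ or both lie in $A$, step 3 finds them. If $a\in A$ and $b\in K_\xi$, then $a$ minimizes $f$ on $A$, and step 4 finds them.

**Analysis.** Each cell takes $\tilde O(m)$ space. Level $m$ therefore takes
$$\tilde O\big(m\cdot m^{\lfloor d/2\rfloor}\cdot(\theta/m)^d\cdot m\big)=\tilde O\big(\theta^dm^{2-\lceil d/2\rceil}\big)=\tilde O(n)$$
space, because $d\ge3$.

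Steps 1–3 take $\tilde O(n^{1-1/d}+m^{\lfloor d/2\rfloor}+T)=\tilde O(T)$ time. Lemma 6 takes $\tilde O(T)$ time and returns $O(T/m+m)$ points. The probes thus cost $\tilde O(T+m^2)=\tilde O(T)$. Preprocessing is polynomial, as in Section 3.

**Theorem 15.** For $n$ points in $\mathbb{R}^d$ with $d\ge3$, halfspace RCP queries can be answered in $\tilde O(n^{1-1/d})$ time with $\tilde O(n)$ space and polynomial preprocessing time.

### 5.2 Conditional hardness

Halfspace reporting takes only $\tilde O(n^{1-1/\lfloor d/2\rfloor})$ time plus the output size [11]. Under the hypothesis of Section 3.2, RCP search cannot match this when $d\ge5$.

Given $p_1,\dots,p_n\in\mathbb{Z}^{d-2}$, put $v_i=(p_i,1)$ and choose $L>2\max_i\|v_i\|$. Store the $2n$ points $(iL,\pm v_i)\in\mathbb{R}\times\mathbb{R}^{d-1}$. Write a query as $h(p)=w\cdot(p,1)$. The halfspace $\{(t,y):w\cdot y\le1/2\}$ contains both points with index $i$ exactly when $h(p_i)=0$. Points with different indices are at distance at least $L$. So the halfspace contains a pair shorter than $L$ exactly when $h$ vanishes at some $p_i$.

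No stored point lies on the boundary of this halfspace, so a sufficiently large ball selects the same points.

**Theorem 16.** For $d\ge3$, hyperplane emptiness in dimension $d-2$ reduces to halfspace RCP search, and to ball RCP search, on $2n$ points in $\mathbb{R}^d$.

## A Ball RCP queries

Following [6], lift each point $x\in\mathbb{R}^d$ to $(x,\|x\|^2)$, so that balls become halfspaces in $\mathbb{R}^{d+1}$. Run the construction of Section 5.1 in dimension $d+1$, but measure lengths of pairs, cubes and the radii $r_m$ in the original $d$ coordinates.

Lemma 4 holds for arbitrary ranges, and Lemma 6 holds for arbitrary $f$, so the correctness proof is unchanged. A cube in $\mathbb{R}^d$ corresponds to a box in $\mathbb{R}^{d+1}$ that contains the same points. An $m$-probe therefore still takes $\tilde O(m)$ time, which is all that the analysis uses.

**Theorem 17.** For $n$ points in $\mathbb{R}^d$, ball RCP queries can be answered in $\tilde O(n^{1-1/(d+1)})$ time with $\tilde O(n)$ space and polynomial preprocessing time.
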